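\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\WR}{\mathrm{R}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\crit}{\frac{1}{p-1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}
\numberwithin{equation}{section}

\title{On the saturability of Moy-Prasad groups: a short proof}
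\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saturated $p$-valuations allow one to study a pro-$p$ group through its Lie
algebra. Let $G$ be a connected reductive group over a finite extension of
$\Q_p$, with $p>2$ and with a weakly induced maximal torus. Perdue recently
proved that the Moy-Prasad filtration at any point $x$ of the building is a
saturated $p$-valuation on $G_{x,\crit+}$. We give a short proof. The filtration
is cut out by a single norm on a matrix algebra, and $p$th roots are given by
the binomial series, which cannot leave an algebraic subgroup. The same norm
computes the Lazard Lie algebras.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Lazard theory}

In \cite{lazard}, Lazard based the theory of $p$-adic Lie groups on
\textit{$p$-valuations}, and attached a Lie $\Z_p$-algebra to every
\textit{saturated} $p$-valued group; see also \cite[Part B]{schneider}. His
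examples include the pro-$p$ Iwahori subgroup of $\GL_n$ for large $p$, which
can be conjugated into a congruence subgroup over a larger field
\cite[III.3.2.7]{lazard}. Totaro \cite[Section 12]{totaro} constructed
$p$-valuations on the pro-$p$ subgroups of semisimple groups, again for large
$p$. Lahiri and Sorensen \cite[Section 3]{LS} proved that the pro-$p$ Iwahori
subgroup of a split reductive group has a saturated $p$-valuation if $p-1>eh$,
where $e$ is the absolute ramification degree of the field and $h$ is the
Coxeter number.

\subsection{Moy-Prasad filtrations}

Let $K/\Q_p$ be a finite extension and $G$ a connected reductive $K$-group. All
valuations are normalized by $v(p)=1$. To a point $x$ of the semisimple
Bruhat-Tits building $\mc B(G)$, Moy and Prasad \cite{MP} attach a decreasing
family of compact open subgroups $G_{x,r}\leq G(K)$. We follow the conventions
of \cite{KP}, so tori carry the minimal congruent filtration of Yu \cite{yu}. Put
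$$G_{x,r+}=\bigcup_{s>r}G_{x,s},\qquad
\omega_x(g)=\sup\{r>0\mid g\in G_{x,r}\}\quad(g\in G_{x,0+}).$$
Dotto and Le Hung \cite{DLH} observed that the $p$-valuation of Lahiri and
Sorensen is of the form $\omega_x$. Related results on the uniformity of
$G_{x,r}$ are due to Kozio\l{} and Schwein \cite[Appendix C]{KOS}.

\subsection{Main results}

\subsubsection{\texorpdfstring{$p$}{p}-valuations on Moy-Prasad groups}

A torus is \textit{induced} if it is a product of Weil restrictions of $\G_m$,
and \textit{weakly induced} if it becomes induced over a tamely ramified
extension. Our purpose is to give a short proof of the main theorem of
\cite{perdue}, which is Theorem 1.2 there and Theorem \ref{main} below.

\begin{thm}[Perdue]\label{intro-main}
Suppose that $p>2$ and that $G$ has a weakly induced maximal $K$-torus. Then
$\omega_x$ is a saturated $p$-valuation on $G_{x,\crit+}$ for every
$x\in\mc B(G)$.
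\end{thm}

Perdue's proof follows the plan of \cite{LS}. For quasisplit $G$, it obtains the
axioms of a $p$-valuation by conjugation when $x$ is rational, and by a density
and limit argument for other $x$. It proves saturation separately for the torus
and for each type of root group, with a further factorization of the root groups
of $\mathrm{SU}_3$. It then assembles the pieces using ordered bases, and
descends saturation to general $G$.

Our proof has two steps, each valid for all $G$ and $x$ at once.
\begin{enumerate}
\item There are a finite extension $E/K$, an embedding $G_E\subseteq\GL_n$, and
a norm $w$ on $M_n(E)$, written additively, such that
$$G_{x,r}=\{g\in G(K)\mid w(g-1)\geq r\}\qquad\text{for all }r>0$$
(Proposition \ref{formula}).
\item Every filtration of this shape on an algebraic group is a saturated
$p$-valuation beyond $\crit$. The $p$th root of $g$ is
$\sum_k\binom{1/p}{k}(g-1)^k$, and it satisfies the equations of the group
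because the powers of $g$ do (Proposition \ref{linear}).
\end{enumerate}
Thus no $p$th power is computed in a root group or a torus. We use no ordered
bases, no approximation of $x$, and no descent of saturation. From Bruhat-Tits
theory we need only the basic description of $G_{x,r}$ recalled in Subsection
\ref{review}, which is also the starting point of \cite{perdue}.

Both steps have precedents. Conjugation by a torus element is the device of
\cite{lazard,LS,perdue}, and for quasisplit $G$ and rational $x$ Perdue uses it
to obtain a matrix formula for $\omega_x$ on $G_{x,\crit+}$. Making an arbitrary
$x$ special by a large valued extension is an idea of R\'emy, Thuillier and
Werner \cite{RTW}, which Mayeux \cite{mayeux} applied to filtrations. The
interpolation in step (2) is Skolem's $p$-adic method; Finis and Lapid
\cite[Lemma 2.6, Proposition 2.7]{FL} use it in the same way for principal
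congruence subgroups over $\Z_p$. The point of this note is that the matrix
inequality characterizes $G_{x,r}$ inside \textit{all} of $G(K)$, and that this
makes saturation automatic.

\subsubsection{The Lazard Lie algebras}

As a complement, we show in Theorem \ref{lie} that the matrix logarithm maps
$G_{x,r}$ onto the Moy-Prasad lattice $\mf g_{x,r}$ for $r>\crit$. This recovers
Perdue's description of the Lie algebras of $G_{x,\crit+}$ over $\Z_p$ and over
$\F_p[\eps]$ \cite[Section 6]{perdue}.

\subsection{Statement of AI use}
This note was written by an AI system.

\section{Background}

\subsection{\texorpdfstring{$p$}{p}-valuations}

\begin{defn}
A \textbf{$p$-valuation} on a group $H$ is a function
$\omega:H\to\R\cup\{\infty\}$, infinite exactly at $1$, such that for all
$g,h\in H$:
\begin{enumerate}[(a)]
\item $\omega(g)>\crit$;
\item $\omega(g^{-1}h)\geq\min\{\omega(g),\omega(h)\}$;
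\item $\omega(ghg^{-1}h^{-1})\geq\omega(g)+\omega(h)$;
\item $\omega(g^p)=\omega(g)+1$.
\end{enumerate}
It is \textbf{saturated} if $H$ is complete for the topology defined by $\omega$
and every $g$ with $\omega(g)>\frac p{p-1}$ has a $p$th root in $H$.
\end{defn}

The associated graded group $\gr H$ is a Lie algebra over $\F_p[\eps]$, with the
bracket induced by commutators and $\eps$ by $p$th powers. One says that $H$ has
\textbf{finite rank} if this $\F_p[\eps]$-module is finitely generated.

\subsection{Review of Moy-Prasad groups}\label{review}

Assume $p>2$ and fix $x\in\mc B(G)$. In this subsection we write the definition
of $G_{x,r}$ in coordinates over a splitting field.

\begin{notn}
Let $L/K$ be a finite unramified extension over which $G$ is quasisplit. Let
$S\leq G_L$ be a maximal split torus whose apartment contains $x$, let $T$ be
its centralizer, and let $E/L$ be a finite Galois extension splitting $T$. Write
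$\Phi$ for the roots of $S$ and $\tilde\Phi$ for the roots of $T_E$, with
compatible positive systems, and $X^*(T)$ for the characters of $T_E$. Fix a
Chevalley-Steinberg system $(u_a:\G_a\to G_E)_{a\in\tilde\Phi}$
\cite[4.1.3]{BT}. It determines an origin $x_0$ of the apartment, and we write
$x=x_0+\nu$ with $\nu\in X_*(S)\otimes\R$.

The $u_a$ also determine a split reductive $\cO_E$-model $\mc G$ of $G_E$, with
split maximal torus $\mc T$ extending $T_E$. For any ordering of
$\tilde\Phi^\pm$, the map
\begin{equation}\label{cell}
\G_a^{\tilde\Phi}\times\mc T\longrightarrow\mc G,\qquad
\big((c_a),t\big)\longmapsto
\prod_{a\in\tilde\Phi^-}u_a(c_a)\cdot t\cdot\prod_{a\in\tilde\Phi^+}u_a(c_a)
\end{equation}
is an open immersion of $\cO_E$-schemes (\cite[3.2]{BT},
\cite[Section 5.1]{conrad}). Its image $\Omega$ is the \textbf{big cell}, and we
call $(c_a),t$ the \textbf{coordinates} of a point of $\Omega$. We fix a closed
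embedding of $\cO_E$-group schemes $\mc G\subseteq\GL_n$ \cite[1.4.5]{BT}.
\end{notn}

For $r>0$, the group $G_{x,r}$ is described as follows.
\begin{enumerate}[(i)]
\item We have $G_{x,r}=G(K)\cap G(L)_{x,r}$ and
$$G(L)_{x,r}=\prod_{\alpha<0}U_{\alpha,x,r}\cdot T(L)_r\cdot
\prod_{\alpha>0}U_{\alpha,x,r},$$
where $\alpha$ runs over the nondivisible roots in $\Phi$, in any fixed order
\cite[Propositions 9.8.3 and 13.2.5]{KP}.

\item If $T$ is weakly induced, then by \cite[B.6 and Corollary B.10.13]{KP},
\begin{equation}\label{torus}
T(L)_r=\{t\in T(L)\mid v(\chi(t)-1)\geq r\text{ for all }\chi\in X^*(T)\}.
\end{equation}

\item The root group $U_\alpha$ becomes over $E$ the product of the absolute
root groups lying above $\alpha$ and $2\alpha$. For a suitable order of these
factors it has the following parametrization and filtration, where
$m=\langle\alpha,\nu\rangle$; see \cite[4.1--4.2]{BT} or
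\cite[Section 2.2]{fintzen}, and \cite[Definition 7.3.3]{KP}.

If $2\alpha\notin\Phi$, then $U_\alpha(L)$ consists of elements $u_\alpha(y)$,
with $y$ in a subfield of $E$. Their coordinates are Galois conjugates of $y$,
and $U_{\alpha,x,r}=\{u_\alpha(y)\mid v(y)+m\geq r\}$.

If $2\alpha\in\Phi$, then $U_\alpha(L)$ consists of elements $u_\alpha(y,z)$,
with $y,z$ in a subfield of $E$ carrying a Galois involution, and
$y\bar y=z+\bar z$. Up to sign, their coordinates are Galois conjugates of $y$
above $\alpha$, and of $z$ above $2\alpha$. We have
$u_\alpha(y,z)u_\alpha(0,z')=u_\alpha(y,z+z')$ and
$$U_{\alpha,x,r}=\{u_\alpha(y,z)\mid\tfrac12v(z)+m\geq r\}\cdot
\{u_\alpha(0,z)\mid v(z)+2m\geq r\}.$$
\end{enumerate}

We order $\tilde\Phi^\pm$ by combining the orders in (i) and (iii). The
hypothesis on the maximal torus will be used only through \eqref{torus}. As in
the proof in \cite{perdue}, we apply it to the torus $T$ from which the
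filtration is built; Remark \ref{which-torus} shows that it may be imposed on
any other maximal torus instead.

\begin{lem}\label{coordinates}
Let $r>0$. An element of $G(K)$ lies in $G_{x,r}$ if and only if it lies in
$\Omega(E)$ and its coordinates satisfy
\begin{equation}\label{bounds}
v(c_a)+\langle a,\nu\rangle\geq r\quad(a\in\tilde\Phi),\qquad
v(\chi(t)-1)\geq r\quad(\chi\in X^*(T)).
\end{equation}
\end{lem}

\begin{proof}
The components in $T(E)$ and $U_\alpha(E)$ of an element of $G(L)\cap\Omega(E)$
are unique, hence $L$-rational. By (i), it is therefore enough to see that
\eqref{bounds} cuts out $T(L)_r$ in $T(L)$ and $U_{\alpha,x,r}$ in
$U_\alpha(L)$. This is just (ii) and (iii), except when $2\alpha\in\Phi$. In
that case \eqref{bounds} reads
$$v(y)+m\geq r,\qquad v(z)+2m\geq r.$$
These inequalities hold on $U_{\alpha,x,r}$, because $2v(y)\geq v(z)$ and
$2r\geq r$. Conversely, if they hold, then
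$u_\alpha(y,z)=u_\alpha(y,\frac12y\bar y)\,u_\alpha(0,z-\frac12y\bar y)$ lies in
$U_{\alpha,x,r}$, because $v(2)=0$.
\end{proof}

\section{\texorpdfstring{$p$}{p}-valuations on linear groups}

Let $A=M_n(E)$, viewed as a finite-dimensional $\Q_p$-algebra. By a
\textbf{norm} on $A$ we mean a function $w:A\to\R\cup\{\infty\}$, infinite
exactly at $0$, with $w(1)=0$ and
$$w(X+Y)\geq\min\{w(X),w(Y)\},\quad w(XY)\geq w(X)+w(Y),\quad
w(cX)=v(c)+w(X)$$
for $X,Y\in A$ and $c\in\Q_p$. Any norm defines the usual topology of $A$. We
call a subgroup $H\leq A^\times$ \textbf{algebraic} if it is the common zero set
in $A^\times$ of a family of polynomial functions $A\to\Q_p$.

\begin{prop}\label{linear}
Let $w$ be a norm on $A$ and $H\leq A^\times$ an algebraic subgroup. Then
$$H^+=\left\{g\in H\ \middle|\ w(g-1)>\tfrac1{p-1}\right\}$$
is a compact group, and $\omega(g)=w(g-1)$ is a saturated $p$-valuation of
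finite rank on $H^+$ which defines its topology.
\end{prop}

\begin{proof}
The axioms follow from Lazard's familiar estimates. Let $g=1+X$ and $h=1+Y$ lie
in $H^+$. The geometric series shows that $w(g^{-1}),w(h^{-1})\geq0$, and we have
\begin{equation}\label{identities}
\begin{gathered}
g^{-1}h-1=g^{-1}(Y-X),\qquad ghg^{-1}h^{-1}-1=(XY-YX)g^{-1}h^{-1},\\
g^p-1=pX+\sum_{1<k<p}\binom pkX^k+X^p.
\end{gathered}
\end{equation}
The first two identities show that $H^+$ is a group satisfying (b) and (c). In
the third, for $X\neq0$, each term after $pX$ has $w>w(X)+1$, since
$w(X)>\crit$. This gives (d). The set $H^+$ is closed and bounded in $A$, so it
is compact and complete.

For saturation, suppose that $g\neq1$ and $\rho:=w(X)-1>\crit$. Consider the
following series in a variable $\tau$:
$$\gamma(\tau)=\sum_{k\geq0}\binom{\tau/p}{k}X^k
=1+\sum_{k\geq1}\tau(\tau-p)\cdots\big(\tau-(k-1)p\big)\,\frac{(X/p)^k}{k!}.$$
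For $k\geq1$ we have $v(k!)\leq\frac{k-1}{p-1}$, so
$$w\left(\frac{(X/p)^k}{k!}\right)\geq\rho+(k-1)\left(\rho-\crit\right).$$
Hence $\gamma$ is a power series in $\tau$ whose coefficients lie in $A$ and
tend to $0$, and $w(\gamma(1)-1)\geq\rho$.

By the binomial theorem, $\gamma(pj)=g^j\in H$ for every integer $j\geq0$. So if
$f$ is one of the equations of $H$, then both $f(\gamma(\tau))$ and
$\gamma(\tau)^p-\gamma(p\tau)$ vanish at $\tau=0,p,2p,\dots$. By Strassmann's
theorem, a power series whose coefficients tend to $0$ and which has infinitely
many zeros in $\Z_p$ is zero. Both series therefore vanish at $\tau=1$, which
says that $\gamma(1)\in H^+$ and $\gamma(1)^p=\gamma(p)=g$.

By saturation, $\gr H^+$ is generated by its part in degrees $\leq\frac p{p-1}$.
This part is finite by compactness, so the rank is finite.
\end{proof}

\section{On the Moy-Prasad filtration}

We keep the notation of Subsection \ref{review}, so that
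$G(K)\subseteq G(E)\subseteq\GL_n(E)$.

\begin{cons}\label{norm}
Let $F$ be the function field of $T_E$, that is, the fraction field of the
Laurent polynomial ring $E[X^*(T)]$. Extend $v$ to $F$ by the Gauss valuation
$$v\Big(\sum_\chi b_\chi\,\chi\Big)=
\min_\chi\big\{v(b_\chi)+\langle\chi,\nu\rangle\big\}.$$
The generic point $s\in T(F)$ is given by $\chi(s)=\chi$, so
$v(\chi(s))=\langle\chi,\nu\rangle$ for every $\chi\in X^*(T)$. For
$X\in M_n(E)$, put
$$w(X)=\min_{i,j}\,v\big((sXs^{-1})_{ij}\big).$$
This is a norm, because conjugation by $s$ is an injective $E$-algebra
homomorphism $M_n(E)\to M_n(F)$.
\end{cons}

\begin{prop}\label{formula}
For every real $r>0$, we have $G_{x,r}=\{g\in G(K)\mid w(g-1)\geq r\}$.
\end{prop}

\begin{proof}
Let $\cO_F$ be the valuation ring of $F$, and let $I$ be its proper ideal
$\{c\mid v(c)\geq r\}$. Since $\mc G$ is closed in $\GL_n$,
$$\Gamma:=G(F)\cap\big(1+M_n(I)\big)
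=\ker\big(\mc G(\cO_F)\to\mc G(\cO_F/I)\big).$$
An element of $\Gamma$ is a morphism $\operatorname{Spec}\cO_F\to\mc G$ which
sends the closed point into the identity section, and hence into $\Omega$. As
$\cO_F$ is local and $\Omega$ is open, it factors through $\Omega$. By
\eqref{cell}, $\Gamma$ thus consists exactly of the points of $\Omega(F)$ with
$c_a\in I$ for all $a$ and $\chi(t)\in1+I$ for all $\chi$.

For $g\in G(K)$, the inequality $w(g-1)\geq r$ means that $sgs^{-1}\in\Gamma$.
Conjugation by $s$ preserves $\Omega(F)$, fixes the coordinate $t$, and
multiplies $c_a$ by $a(s)$, which has valuation $\langle a,\nu\rangle$. So
$sgs^{-1}\in\Gamma$ if and only if $g$ lies in the big cell and satisfies
\eqref{bounds}. Lemma \ref{coordinates} finishes the proof.
\end{proof}

\begin{thm}\label{main}
Under the hypotheses of Theorem \ref{intro-main}, $\omega_x$ is a saturated
$p$-valuation on $G_{x,\crit+}$. It has finite rank and defines the topology.
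\end{thm}

\begin{proof}
The subgroup $H=G(K)$ of $\GL_n(E)$ is algebraic, as it is the group of
$\Q_p$-points of the closed subgroup
$$\WR_{K/\Q_p}G\ \subseteq\ \WR_{E/\Q_p}G_E\ \subseteq\ \WR_{E/\Q_p}\GL_n,$$
where $\WR$ denotes Weil restriction. Proposition \ref{formula} gives
$G_{x,\crit+}=H^+$ and $\omega_x(g)=w(g-1)$. Now apply Proposition \ref{linear}.
\end{proof}

\begin{rem}
Perdue also records that $\omega_x$ is compatible with the Iwahori decomposition
over $K$, meaning that its value on a product is the minimum of its values on
the factors. This is immediate, since the Iwahori decomposition of $G_{x,r}$ is
a bijection for every $r>0$ \cite[Proposition 13.2.5]{KP}.
\end{rem}

\begin{rem}
We used $p>2$ only in the last line of the proof of Lemma \ref{coordinates}. The
theorem therefore holds for $p=2$ whenever $\Phi$ is reduced. This includes
every $G$ which splits over a tame extension, since one can then take $[E:L]$ to
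be odd.
\end{rem}

\begin{rem}\label{which-torus}
For completeness, we check that \eqref{torus} holds as soon as \textit{some}
maximal $K$-torus $T'\leq G$ is weakly induced. Nothing here is needed when $T$
itself is weakly induced.

Choose a finite tame extension $L'/L$ over which $T'$ is induced. Both sides of
\eqref{torus} are compatible with unramified extension, so we may enlarge $L$
and assume that $d=[L':L]$ is prime to $p$. Let $Z$ be the center of $G$, let
$B\geq T$ be a Borel $L$-subgroup, and let $k$ be any field containing $L'$.

The torus $T/Z$ is induced, so $H^1(k,Z)\to H^1(k,T)$ is onto. The map
$H^1(k,Z)\to H^1(k,G)$ factors through $H^1(k,T')=1$. Hence
$H^1(k,T)\to H^1(k,G)$ is the trivial map. It also has trivial kernel, because
$T$ is a retract of $B$ and $G(k)\to(G/B)(k)$ is onto. So $H^1(k,T)=1$ for all
such $k$, and by \cite[Theorem 18]{huruguen} this makes $T_{L'}$ a direct factor
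of an induced torus.

It follows that the $d$th power map $T\to\WR_{L'/L}T_{L'}\to T$ factors through
an induced $L$-torus. Both sides of \eqref{torus} are functorial in the torus,
they agree for induced tori, and the left side is always contained in the right
\cite[Section B.10]{KP}. So the $d$th power of any element of the right side
lies in the left side. The right side is a pro-$p$ group, hence $d$-divisible,
and equality follows.
\end{rem}

\section{The Lie algebra}

We continue to assume that $p>2$ and that $T$ is weakly induced. Let
$\mf g=\Lie G$ and $e_a=du_a(1)$. Every $Y\in\mf g$ can be written as
$Y_0+\sum_ac_ae_a$ with $Y_0\in\Lie T_E$ and $c_a\in E$. The Moy-Prasad lattice
$\mf g_{x,r}$ is the $K$-rational part of the sum of the standard lattices in
$\Lie T$ and the $\Lie U_\alpha$ \cite[Section 13.3, 8.5.20, B.6.8, C.2,
C.4]{KP}. In coordinates it is given by the infinitesimal form of
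\eqref{bounds}:
\begin{equation}\label{lie-bounds}
v(c_a)+\langle a,\nu\rangle\geq r\quad(a\in\tilde\Phi),\qquad
v(d\chi(Y_0))\geq r\quad(\chi\in X^*(T)).
\end{equation}

Lazard's Lie $\Z_p$-algebra of a saturated group can be taken to be the group
itself, with the same filtration and with the operations
\cite[III.2.1.10]{lazard}
\begin{equation}\label{operations}
g+h=\lim_{k\to\infty}\big(g^{p^k}h^{p^k}\big)^{1/p^k},\qquad
[g,h]_{\mathrm{Lie}}=
\lim_{k\to\infty}\big(g^{p^k}h^{p^k}g^{-p^k}h^{-p^k}\big)^{1/p^{2k}}.
\end{equation}

\begin{thm}\label{lie}
For every $r>\crit$, the matrix logarithm is a bijection
$G_{x,r}\to\mf g_{x,r}$. It identifies the Lazard Lie $\Z_p$-algebra of
$G_{x,\crit+}$ with $\mf g_{x,\crit+}$ as a filtered Lie algebra, and it induces
an isomorphism of Lie $\F_p[\eps]$-algebras
$$\gr G_{x,\crit+}\xrightarrow{\ \sim\ }\gr\mf g_{x,\crit+}.$$
\end{thm}

\begin{proof}
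Filter $A=M_n(E)$ by $A_r=\{X\mid w(X)\geq r\}$, with $w$ as in Construction
\ref{norm}. Since $\mc G$ is smooth and closed in $\GL_n$, the module
$\Lie\mc G=\Lie\mc T\oplus\bigoplus_a\cO_Ee_a$ is a direct summand of
$M_n(\cO_E)$. As $sYs^{-1}=Y_0+\sum_aa(s)c_ae_a$, the inequality $w(Y)\geq r$ is
equivalent to \eqref{lie-bounds}. Thus $\mf g_{x,r}=\mf g\cap A_r$.

For $r>\crit$, the bound $v(k!)\leq\frac{k-1}{p-1}$ shows that $\log$ and $\exp$
are inverse bijections between $1+A_r$ and $A_r$, and that
$\log g\equiv g-1\pmod{A_{r+}}$ for $g\in1+A_r$. By \cite[Lemma 2.6]{FL}, if
$\exp(\tau Y)$ converges for all $\tau\in\Z_p$, then $\exp Y$ lies in a given
linear algebraic $\Q_p$-group if and only if $Y$ lies in its Lie algebra. With
Proposition \ref{formula}, this gives $\log G_{x,r}=\mf g\cap A_r=\mf g_{x,r}$.

Put $g=\exp X$ and $h=\exp Y$. Expanding to second order shows that the
logarithms of the two limits in \eqref{operations} are $X+Y$ and $XY-YX$. So
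$\log$ is an isomorphism of filtered Lie algebras. Finally, by
\eqref{identities}, the map $\gr G_{x,\crit+}\to\gr A$ induced by $g\mapsto g-1$
is an injective homomorphism of Lie $\F_p[\eps]$-algebras. It is also induced by
$\log$, so its image is $\gr\mf g_{x,\crit+}$.
\end{proof}

\begin{rem}
We have $\log u_a(c)=ce_a$ and $d\chi(\log t)=\log\chi(t)$. So the graded
isomorphism sends the class of the element with coordinates $(c_a),t$ to the
class of $Y_0+\sum_ac_ae_a$, where $d\chi(Y_0)\equiv\chi(t)-1$. This is the
usual formula for the Moy-Prasad isomorphism.
\end{rem}

\end{document}
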